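\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\val}[1]{\Vert #1\Vert}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Interpolation results for many-valued predicate logics]{Interpolation results for \L ukasiewicz, product and G\"odel predicate logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the varieties of BL-algebras whose predicate logic has deductive interpolation: they are the finite-valued varieties that have it at the propositional level. Thus the \L ukasiewicz, product, G\"odel and basic predicate logics all fail to interpolate, although their propositional fragments have deductive interpolation. For G\"odel logic this answers the \textsc{Craig} interpolation problem in the negative, by a monadic counterexample in one variable. We also prove that interpolation fails over every continuous t-norm, and that a first-order G\"odel logic interpolates if and only if it has at most three truth values.
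\end{abstract}
\maketitle

\section{Introduction}

An interpolation theorem says that an inference between two formulas can be routed through the vocabulary they share. In a many-valued logic this has two readings. \textsc{Craig} interpolation concerns valid implications, and deductive interpolation concerns preservation of the value $1$. For the calculi studied here the first implies the second, and in G\"odel logic they coincide.

For propositional logics, the matter is well understood. \textsc{Craig} interpolation holds in G\"odel logic and fails in \L ukasiewicz and product logic \cite{BV}. Deductive interpolation holds in all three, and in \textsc{H\'ajek}'s basic logic BL \cite{Mon}. The axiomatic extensions that have it were classified by \textsc{Maksimova} for G\"odel logic \cite{Mak}, by \textsc{Di Nola} and \textsc{Lettieri} for \L ukasiewicz logic \cite{DL}, and by \textsc{Fussner} and \textsc{Santschi} for BL \cite{FS}.

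Much less is known once quantifiers are added. \textsc{Baaz} and \textsc{Lolic} lift \textsc{Craig} interpolation from the propositional to the first-order level for finite-valued logics \cite{BL}. \textsc{Keisler} obtains interpolants up to an arbitrarily small error in continuous logic \cite{Kei}. There is also a recent positive result for a non-expansive fuzzy modal logic \cite{GSW}. The best known question is whether first-order G\"odel logic interpolates (see \cite{AB}). \textsc{Mints}, \textsc{Olkhovikov} and \textsc{Urquhart} refuted interpolation for the weaker logic of constant domains \cite{MOU}, but \textsc{Baaz}, \textsc{Gehrke} and \textsc{van Gool} found that their example does have an interpolant in G\"odel logic \cite{BGG}. A positive answer for relational languages is claimed in \cite{TPK}. Our Theorem~\ref{thm:godel}, whose sentences are relational, contradicts that claim for the logic without the connective $\Delta$.

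In this paper, we settle the problem for the predicate logic of every variety of BL-algebras, of every continuous t-norm and of every G\"odel set. None of the infinite-valued ones has interpolation, in either form.

One of our tools comes from the analysis of infima that \textsc{Hansoul} and \textsc{Teheux} carry out in their canonical model for modal \L ukasiewicz logic \cite{HT}. They use threshold terms, built from $x\odot x$ and $x\oplus x$, to turn a quantitative statement into a two-valued one. What then remains is to exclude infinitely great elements, which is automatic in the finite-valued case. We apply one of their threshold terms to interpolation. It turns a hypothesis that holds only approximately into an exact definition of a set. One quantifier over this set then excludes an infinitely great element. The quantified formula mixes two vocabularies, and we show that nothing in their common part can replace it. G\"odel chains have no threshold terms, and there a second construction exploits their absence.

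The second section recalls the semantics. The third treats the chains in which powers do not stabilize, among them the \L ukasiewicz and product chains. The fourth constructs the G\"odel countermodels. The classification theorems are proved in the fifth section, and the last one lists some remaining questions.

\section{A many-valued semantics for predicate logic}

We refer to \cite{Haj} for the notions of this section. A \emph{BL-algebra} is a bounded commutative integral residuated lattice $\langle A,\wedge,\vee,\odot,\to,0,1\rangle$ that satisfies
\[
a\wedge b=a\odot(a\to b)\qquad\text{and}\qquad (a\to b)\vee(b\to a)=1 .
\]
A \emph{chain} is a linearly ordered BL-algebra. We write $\neg a$ for $a\to 0$, $a\oplus b$ for $\neg(\neg a\odot\neg b)$, $a\leftrightarrow b$ for $(a\to b)\wedge(b\to a)$, and $a^n$ for the $n$-th power of $a$ with respect to $\odot$.

Every continuous t-norm makes $[0,1]$ into a chain. In a \emph{G\"odel chain}, $\odot$ is $\wedge$, and $a\to b$ equals $1$ if $a\le b$ and $b$ otherwise. A \emph{G\"odel set} is a closed subset of $[0,1]$ that contains $0$ and $1$, regarded as a G\"odel chain.

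Languages consist of predicate symbols, possibly nullary, and function symbols. They do not contain equality.

\begin{defn}
A \emph{structure} over a chain $A$ has a non-empty domain, interprets function symbols by operations on the domain, and interprets predicate symbols by $A$-valued functions. The value $\val{\phi}$ of a formula is computed in $A$, with $\forall$ read as an infimum and $\exists$ as a supremum. The structure is \emph{safe} if every formula has a value under every assignment. A sentence is \emph{true} if its value is $1$.

For a class $\K$ of chains, we write $\phi\models_\K\psi$ if $\psi$ is true in every safe structure over a member of $\K$ in which $\phi$ is true.
\end{defn}

Note that a structure is safe as soon as its domain is finite or its chain is complete.

\begin{defn}
An \emph{interpolant} for the sentences $\phi$ and $\psi$ over $\K$ is a sentence $\theta$, all of whose symbols occur in both $\phi$ and $\psi$, such that $\phi\models_\K\theta$ and $\theta\models_\K\psi$. The class $\K$ has \emph{interpolation} if an interpolant exists whenever $\phi\models_\K\psi$. It has \emph{propositional interpolation} if the same holds for propositional formulas. It has \emph{\textsc{Craig} interpolation} if, whenever $\phi\to\psi$ is valid over $\K$, there is a sentence $\theta$ in the common symbols such that $\phi\to\theta$ and $\theta\to\psi$ are valid over $\K$.
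\end{defn}

We apply these terms to a variety $\V$ of BL-algebras by taking the class of its chains. By the completeness and deduction theorems of \cite[Chapter 5]{Haj}, the following are equivalent: $\phi\models_\V\psi$; the sentence $\psi$ is derivable from $\phi$ in \textsc{H\'ajek}'s predicate calculus for $\V$; and $\phi^k\to\psi$ is a theorem of that calculus for some $k$.

Note that a \textsc{Craig} interpolant for $\phi^k\to\psi$ is an interpolant for $\phi$ and $\psi$. So, if $\phi\models\psi$ holds over all chains and has no interpolant over $\K$, then $\K$ also lacks \textsc{Craig} interpolation.

\section{Threshold terms and infinitely great elements}\label{sect:threshold}

One of the threshold terms used in \cite{HT}, where they are credited to \cite{Ost}, is enough for our purpose:
\[
\tau(x)=(x\odot x)\oplus(x\odot x).
\]
It keeps its role in arbitrary chains.

\begin{lem}\label{lem:tau}
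Let $t$ be an element of a chain with $t^4\neq0$. Then $\tau(a)=1$ for all $a\ge t$, and $\tau(a)=0$ for all $a\le\neg t$.
\end{lem}
\begin{proof}
If $b^2\ne0$, then $\neg b<b$, and so $(\neg b)^2\le b\odot\neg b=0$. With $b=t^2$, this gives $\tau(t)=\neg((\neg (t^2))^2)=1$. With $b=t$, it gives $\tau(\neg t)=0\oplus0=0$. Finally, $\tau$ is order preserving.
\end{proof}

Let $E$ be a binary and $Y$ a unary predicate symbol, and put
\[
\eta=\exists x\,Y(x)\ \wedge\ \forall x\,(Y(x)\vee\neg Y(x))\ \wedge\ \forall x\,\bigl(Y(x)\to\exists y\,(E(x,y)\wedge Y(y))\bigr).
\]
When $E$ takes only the values $0$ and $1$, we regard it as a directed graph.

\begin{lem}\label{lem:Z}
Consider a safe structure in which $E$ takes only the values $0$ and $1$, and $\val{\eta}^4\ne0$. Then $\tau(Y(x))$ defines the characteristic function of a non-empty set $Z$, every element of which has an $E$-successor in $Z$.
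\end{lem}
\begin{proof}
Put $t=\val{\eta}$ and $Z=\{a\mid Y(a)\ge t\}$. If $a\notin Z$, the second conjunct of $\eta$ gives $\neg Y(a)\ge t$, that is, $Y(a)\le\neg t$. By Lemma~\ref{lem:tau}, $\tau(Y(x))$ defines the characteristic function of $Z$.

If $Z$ were empty, we would have $t\le\val{\exists x\,Y(x)}\le\neg t$, and so $t^2=0$. If some $a\in Z$ had no successor in $Z$, we would have
\[
t^2\le t\odot Y(a)\le\val{\exists y\,(E(a,y)\wedge Y(y))}\le\neg t,
\]
and so $t^3=0$. Both conclusions contradict $t^4\neq0$.
\end{proof}

Now let $B$ and $C$ be nullary and $U$ unary, and consider the sentences
\begin{align*}
\phi_1&=\forall x\,(B\to U(x))\ \wedge\ \forall x\forall y\,\Bigl(\neg E(x,y)\vee\bigl(E(x,y)\wedge(U(x)\to U(y)\odot C)\bigr)\Bigr),\\
\psi_1&=\eta^4\to(B\to B\odot C).
\end{align*}
Their common symbols are $E$, $B$ and $C$.

\begin{prop}\label{prop:one}
We have $\phi_1\models\psi_1$ over the class of all chains.
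\end{prop}
\begin{proof}
Let $\phi_1$ be true in a safe structure. Then $E$ takes only the values $0$ and $1$. If $\val{\eta}^4=0$, then $\psi_1$ is true. Otherwise, take $Z$ as in Lemma~\ref{lem:Z}. By safety, the element
\begin{equation}\label{eq:sigma}
\sigma=\val{\exists x\,(\tau(Y(x))\wedge U(x))}=\bigvee_{a\in Z}U(a)
\end{equation}
exists. Each $a\in Z$ has a successor $b\in Z$, so $U(a)\le U(b)\odot C\le\sigma\odot C$. Hence $\sigma=\sigma\odot C$. Since $Z$ is not empty, $B\le\sigma$, and so $B=\sigma\odot(\sigma\to B)$. It follows that $B\odot C=B$, and $\psi_1$ is true.
\end{proof}

Note that the argument needs \eqref{eq:sigma}, which involves the private symbols of both sentences. Indeed, take \textsc{Chang}'s MV-algebra, with atom $\varepsilon$. On the natural numbers, let $E$ be the successor relation and put $Y=1$, $B=\varepsilon$, $C=1-\varepsilon$ and $U(i)=(i+1)\varepsilon$. All subformulas of $\phi_1$ and $\psi_1$ have values, $\phi_1$ is true, and $\psi_1$ is not. Here $C$ is infinitely great, and the supremum \eqref{eq:sigma} does not exist.

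To show that there is no interpolant, we borrow the argument by which interpolation is refuted over finite structures (see \cite{EF}). Let $\Gamma_n$ be the directed path $0\to1\to\dots\to n$ together with $2^n$ isolated vertices. Let $\Gamma'_n$ be the disjoint union of $\Gamma_n$ and a directed cycle of length $n$.

\begin{lem}\label{lem:hanf}
Let $\theta$ be a sentence whose symbols are $E$ and nullary predicates. For all large $n$, the sentence $\theta$ has the same value in $\Gamma_n$ and in $\Gamma_n'$, over every chain and for every common interpretation of the nullary predicates.
\end{lem}
\begin{proof}
Let $q$ be the quantifier depth of $\theta$. For a fixed radius and large $n$, the vertices of the cycle have the same neighbourhood type as the vertices in the middle of the path. This type occurs many times in both graphs, and every other type occurs equally often in the two. By \textsc{Hanf}'s theorem \cite{EF}, for large $n$ the second player wins the $q$-round \textsc{Ehrenfeucht} game on $\Gamma_n$ and $\Gamma'_n$.

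If $(\bar a,\bar b)$ is a winning position with $r$ rounds left, then every formula of depth at most $r$ has the same value at $\bar a$ and at $\bar b$. This follows by induction on formulas. In the quantifier step, the back and forth conditions show that the two infima, or suprema, are taken over the same set of values.
\end{proof}

\begin{thm}\label{thm:powers}
Suppose that for every $n$, some chain in $\K$ has an element $c$ with $c^{n+1}<c^n$. Then $\phi_1$ and $\psi_1$ have no interpolant over $\K$.
\end{thm}
\begin{proof}
Suppose that $\theta$ is an interpolant. Choose $n$ as in Lemma~\ref{lem:hanf} and $c$ with $c^{n+1}<c^n$. In both graphs, put $C=c$ and $B=c^n$.

In $\Gamma_n$, put $U(i)=c^{n-i}$ on the path and $U=1$ elsewhere. Then $\phi_1$ is true. So $\theta$ is true in $\Gamma_n$, and hence in $\Gamma_n'$.

In $\Gamma'_n$, let $Y$ be the characteristic function of the cycle. Then $\val\eta=1$ and $\val{\psi_1}=c^n\to c^{n+1}<1$. This contradicts $\theta\models_\K\psi_1$.
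\end{proof}

Note that Lemma~\ref{lem:hanf} does not depend on the connectives that occur in $\theta$. So no interpolant appears if we allow truth constants, division operators, $\Delta$, or any other truth functions. In particular, the error term in \cite{Kei} cannot be removed, even if finite formulas may use arbitrary continuous connectives.

\section{Construction of the G\"odel countermodels}\label{sect:godel}

In a G\"odel chain, no term can turn the difference between two high values into a difference between low values. We use this to hide a \textsc{Dedekind} cut from the common vocabulary.

Let $P$, $Q$, $X$ and $X'$ be unary and $S$ nullary. Put
\begin{align*}
\delta(X)&=\forall x\,\Bigl(\bigl(X(x)\wedge P(x)\bigr)\vee\bigl(\neg X(x)\wedge(P(x)\to S)\bigr)\Bigr),\\
\beta(X)&=\forall x\,(X(x)\vee Q(x))\to\exists x\,(X(x)\wedge Q(x)),
\end{align*}
and consider the sentences
\[
\phi_2=\delta(X)\wedge\beta(X),\qquad\qquad \psi_2=\delta(X')^2\to\bigl(S\vee\beta(X')\bigr).
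\]
Their common symbols are $P$, $Q$ and $S$. Over G\"odel chains, the square can be dropped.

\begin{prop}\label{prop:two}
We have $\phi_2\models\psi_2$ over the class of all chains.
\end{prop}
\begin{proof}
Let $\phi_2$ be true in a safe structure, and put $t=\val{\delta(X')}$. If $t\le S$, then $\psi_2$ is true, so assume that $t>S$. Since $\delta(X)$ is true, each element $a$ falls under one of two cases.
\begin{itemize}
\item $X(a)=P(a)=1$. Then $P(a)\to S=S<t$, and so $\delta(X')$ gives $X'(a)\ge t$.
\item $X(a)=0$ and $P(a)\le S<t$. Then $\delta(X')$ gives $\neg X'(a)\ge t$.
\end{itemize}
In both cases, $t\odot X'(a)\le X(a)$ and $t\odot X(a)\le X'(a)$. Write $I$ and $J$ for the values of the antecedent and the consequent of $\beta(X)$, and $I'$ and $J'$ for those of $\beta(X')$. The two inequalities give $t\odot I'\le I$ and $t\odot J\le J'$. As $I\le J$, we obtain $t^2\odot I'\le J'$. Thus $t^2\le\val{\beta(X')}$, and $\psi_2$ is true.
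\end{proof}

\begin{defn}
A \emph{cut structure} over a G\"odel set $W$ is given by a non-empty set $D\subseteq W$, a subset $L$ of $D$ and an element $s$ of $W$ such that
\begin{enumerate}
\item every $d\in D$ is a limit of elements of $D$ both from below and from above;
\item $0<\inf D$ and $\sup D<s<1$;
\item $L$ is a non-empty proper initial segment of $D$, it has no greatest element, and $D\setminus L$ has no least element.
\end{enumerate}
Its domain is $D$, and its predicates are
\[
Q(d)=d,\qquad S=s,\qquad P(d)=\begin{cases}1&\text{if }d\in L,\\ s&\text{otherwise.}\end{cases}
\]
It is \emph{tight} if $\sup L=\inf(D\setminus L)$.
\end{defn}

\begin{lem}\label{lem:exist}
Over every uncountable G\"odel set $W$, there are a tight cut structure and a non-tight one.
\end{lem}
\begin{proof}
Since $W$ is closed and uncountable, it contains a perfect nowhere dense set $\Omega$ and a point $s$ with $0<\min\Omega$ and $\max\Omega<s<1$. All but countably many points of $\Omega$ are limits of $\Omega$ from both sides. Let $D$ be a countable set of such points that is dense in $\Omega$. Then (1) and (2) hold.

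For a tight structure, take a two-sided limit point $\xi$ of $\Omega$ outside $D$ and put $L=D\cap[0,\xi)$. For a non-tight one, take a bounded component $(a,b)$ of $\mathbb R\setminus\Omega$ and put $L=D\cap[0,a)$. Then $a,b\notin D$, $\sup L=a$ and $\inf(D\setminus L)=b$.
\end{proof}

The next statement is the heart of the construction: the common vocabulary cannot detect tightness.

\begin{prop}\label{prop:same}
All cut structures make the same sentences in $P$, $Q$ and $S$ true.
\end{prop}
\begin{proof}
The \emph{shape} of a tuple $\bar a=(a_1,\dots,a_k)$ of elements of $D$ records the order relations and equalities between its entries. Its \emph{type} records the shape and also which entries lie in $L$. We introduce the \emph{low} symbols $0,\ell,x_1,\dots,x_k,u$ and the \emph{high} symbols $s,1$. At $\bar a$, they denote respectively
\[
0,\quad\inf D,\quad a_1,\dots,a_k,\quad\sup D,\qquad\text{and}\qquad s,\quad 1 .
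\]
The order between these values depends only on the shape of $\bar a$, and every low value is smaller than $s$. We prove the following for each formula $\theta(x_1,\dots,x_k)$, by induction.
\begin{itemize}
\item[(a)] For each type, there is a symbol that denotes $\val{\theta(\bar a)}$ for every tuple $\bar a$ of that type in every cut structure.
\item[(b)] For each shape, either a single low symbol serves for all the types with that shape, or all these types have high symbols.
\end{itemize}
This is clear for atomic formulas and for $0$ and $1$.

For a binary connective, fix a shape. If both arguments are low, the result is one of them or $1$, and the shape decides which. If both are high, so is the result, and the two symbols determine it. If exactly one is low, then the conjunction is the low argument and the disjunction is the high one. In that case, an implication from low to high equals $1$, and an implication from high to low equals the low argument. So (a) and (b) are preserved.

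Now let $\theta$ be $\forall y\,\alpha(\bar x,y)$ or $\exists y\,\alpha(\bar x,y)$, and fix the shape of $\bar a$. The entries of $\bar a$ divide $D$ into finitely many \emph{pieces}: the entries themselves, and the open intervals between and around them. By (1), these intervals are non-empty. While $b$ ranges over one piece, the shape of $(\bar a,b)$ is constant. By (b) for $\alpha$, the shape of $\bar a$ puts each piece in one of three cases.
\begin{itemize}
\item The value of $\alpha(\bar a,b)$ is constant on the piece, and is denoted by one of $0,\ell,x_i,u$.
\item The piece is an interval, and $\val{\alpha(\bar a,b)}=b$ throughout it. By (1), the infimum and the supremum of these values are the two ends of the interval. They are denoted by low symbols that depend only on the shape of $\bar a$.
\item The values are high throughout the piece. By (a), the set of values taken depends only on the type of $\bar a$ and on whether the piece meets $L$, its complement, or both. By (3), the latter is also determined by the type of $\bar a$.
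\end{itemize}
Thus the infimum and the supremum over each piece satisfy (a) and (b). The value of $\theta$ is a finite meet or join of them, and we conclude as for the connectives.

The empty tuple has a single type. So (a) shows that a sentence has the value $1$ in all cut structures or in none.
\end{proof}

\begin{thm}\label{thm:godel}
If $\K$ contains an uncountable G\"odel set, then $\phi_2$ and $\psi_2$ have no interpolant over $\K$. In particular, first-order G\"odel logic does not have \textsc{Craig} interpolation.
\end{thm}
\begin{proof}
In a cut structure, interpret $X$ and $X'$ by the characteristic function of $L$. Then $\delta(X)$ and $\delta(X')$ are true, and
\[
\val{\beta(X)}=\val{\beta(X')}=\inf(D\setminus L)\to\sup L .
\]
So $\phi_2$ is true in a tight structure, while $\psi_2$ has the value $s<1$ in a non-tight one. Both kinds exist by Lemma~\ref{lem:exist}. An interpolant would be true in the first and not in the second, against Proposition~\ref{prop:same}. The last assertion follows by Proposition~\ref{prop:two}.
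\end{proof}

The same example extends the theorem of \cite{MOU} to a whole interval of logics.

\begin{cor}
No intermediate predicate logic between the logic of constant domains and first-order G\"odel logic has \textsc{Craig} interpolation.
\end{cor}
\begin{proof}
Read $\odot$ as $\wedge$. In a \textsc{Kripke} model with constant domain, suppose that a world forces $\phi_2$ and $\delta(X')$ but not $S$. For each element $a$, it then forces $X(a)\wedge X'(a)$ if it forces $P(a)$, and $\neg X(a)\wedge\neg X'(a)$ otherwise. Hence it forces $\beta(X')$. So $\phi_2\to\psi_2$ belongs to every logic in the interval. A \textsc{Craig} interpolant in such a logic would also be one in G\"odel logic.
\end{proof}

\section{Interpolation results}

We can now draw the exact boundary, starting with the positive side.

\subsection{Finite-valued logics}
A variety is \emph{finite-valued} if there is a finite bound on the size of its chains. The proof of the next result adapts the method of \cite{BL} from implications to consequence.

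\begin{prop}\label{prop:finite}
A finite-valued variety $\V$ with propositional interpolation has interpolation.
\end{prop}
\begin{proof}
Every structure over a chain of $\V$ is safe, and all its infima and suprema are attained. Let $\phi\models_\V\psi$.

For each subformula $\gamma(\bar z)$ of $\phi$ of the form $\forall x\,\alpha$ or $\exists x\,\alpha$, take a new predicate symbol $F_\gamma$ and a new function symbol $f_\gamma$. For a subformula $\chi$, let $\chi^*$ result from replacing its maximal quantified subformulas $\gamma$ by $F_\gamma(\bar z)$. For each $\gamma$, let $T_1$ contain
\[
F_\gamma(\bar z)\leftrightarrow\alpha^*(f_\gamma(\bar z),\bar z),
\]
together with $F_\gamma(\bar z)\to\alpha^*(x,\bar z)$ in the universal case, or $\alpha^*(x,\bar z)\to F_\gamma(\bar z)$ in the existential case. Every structure has an expansion in which $T_1$ is true under all assignments. In any such expansion, $\chi$ and $\chi^*$ have the same value.

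Define $T_2$ in the same way from $\psi$, with different new symbols. Let $\Sigma_1$ consist of the symbols of $\phi$ and $T_1$ and one new constant. Let $\Sigma_2$ consist of the symbols of $\psi$ and $T_2$. Then $\Sigma_1\cap\Sigma_2$ is the set of symbols common to $\phi$ and $\psi$.

Regard the closed atoms over $\Sigma_1\cup\Sigma_2$ as propositional variables. A valuation of these variables defines a structure on the closed terms. So $\psi^*$ is a propositional consequence of $\phi^*$ and the closed instances of $T_1\cup T_2$. By finitarity and the deduction theorem, we have $\rho_1\models_\V\rho_2^k\to\psi^*$ propositionally, where $\rho_1$ is a conjunction of $\phi^*$ and instances of $T_1$, and $\rho_2$ is a conjunction of instances of $T_2$. Let $\iota$ be a propositional interpolant. Its predicate symbols lie in $\Sigma_1\cap\Sigma_2$.

Call a term \emph{$i$-private} if its outermost symbol belongs to $\Sigma_i$ only. List as $t_1,\dots,t_m$ the private terms that occur, possibly as subterms, in $\rho_1$, $\rho_2$ or $\psi^*$, placing each after its private subterms. Let $\iota^\circ$ result from $\iota$ by replacing each maximal private subterm $t_j$ by a variable $x_j$. Put
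\[
\theta=\mathsf Q_1x_1\cdots\mathsf Q_mx_m\,\iota^\circ,
\]
where $\mathsf Q_j$ is $\exists$ if $t_j$ is $1$-private and $\forall$ if it is $2$-private.

Given elements $a_1,\dots,a_m$ of a $\Sigma_i$-structure, evaluate the terms that occur by $e(t_j)=a_j$, and by $e(g(\bar r))=g(e(\bar r))$ for common symbols $g$. The valuation $R(\bar r)\mapsto R(e(\bar r))$ gives $\iota$ the value $\val{\iota^\circ(\bar a)}$. Say that $\bar a$ is \emph{correct} if $a_j=f(e(\bar r))$ whenever $t_j=f(\bar r)$ is $i$-private. This prescribes $a_j$ in terms of $a_1,\dots,a_{j-1}$. If $\bar a$ is correct, then $e$ commutes with all function symbols of $\Sigma_i$. The valuation then gives an instance $\chi(\bar r)$ of a quantifier-free $\Sigma_i$-formula the value $\val{\chi(e(\bar r))}$.

Suppose that $\phi$ is true in a structure, and expand it to a $\Sigma_1$-structure satisfying $T_1$. However the universal variables of $\theta$ are chosen, we can choose the existential ones in turn so that $\bar a$ is correct. Then $\rho_1$, and hence $\iota$, has the value $1$. So $\theta$ is true.

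Suppose that $\theta$ is true in a structure for the symbols of $\psi$, and expand it to satisfy $T_2$. Choose the $a_j$ in turn, taking a witness at each existential quantifier and the correct element at each universal one. Then $\iota$ and $\rho_2$ have the value $1$. Hence so do $\psi^*$ and $\psi$.
\end{proof}

\subsection{Varieties and continuous t-norms}

\begin{thm}\label{thm:main}
A variety $\V$ of BL-algebras has interpolation if and only if it is finite-valued and has propositional interpolation.
\end{thm}
\begin{proof}
One direction is Proposition~\ref{prop:finite}. For the other, let $\V$ have interpolation. Quantifiers are vacuous in a sentence that contains only nullary predicates, so $\V$ has propositional interpolation.

By Proposition~\ref{prop:one} and Theorem~\ref{thm:powers}, $\V$ satisfies $x^{n+1}=x^n$ for some $n$. Every chain is an ordinal sum of totally ordered \textsc{Wajsberg} hoops \cite{AM}. Under this equation, each non-trivial summand is a finite MV-chain with at most $n+1$ elements, and its least element is idempotent.

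Suppose that $\V$ is not finite-valued. Then it has chains with arbitrarily many idempotents. The idempotents of a chain form a subalgebra that is a G\"odel chain, and G\"odel chains of unbounded size generate the variety of all G\"odel algebras. So $\V$ contains the G\"odel set $[0,1]$. This contradicts Proposition~\ref{prop:two} and Theorem~\ref{thm:godel}.
\end{proof}

Since \cite{FS} lists the varieties with propositional interpolation, this is a complete classification. For example, by \cite{DL}, the non-trivial varieties of MV-algebras with interpolation are exactly those generated by one finite chain.

Restricting the truth values to the real unit interval does not help.

\begin{thm}
The chain defined on $[0,1]$ by a continuous t-norm has neither interpolation nor \textsc{Craig} interpolation.
\end{thm}
\begin{proof}
For the minimum t-norm, apply Theorem~\ref{thm:godel}. Any other continuous t-norm has a summand isomorphic to the \L ukasiewicz or the product t-norm (see \cite[Chapter 2]{Haj}). For every $n$, this summand contains an element $c$ with $c^{n+1}<c^n$, so Theorem~\ref{thm:powers} applies.
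\end{proof}

\subsection{G\"odel logics}
Each G\"odel set $W$ defines a first-order logic, and different infinite sets can define different logics \cite{BPZ}. For countable $W$, we combine the graphs of Section~\ref{sect:threshold} with an idea from the non-axiomatizability proofs of \cite{BPZ}: such a set contains no dense linear order.

\begin{thm}
For a G\"odel set $W$, the following are equivalent: $W$ has interpolation; $W$ has \textsc{Craig} interpolation; $W$ has at most three elements.
\end{thm}
\begin{proof}
Let $W$ be finite. Every non-trivial chain in the variety it generates embeds in $W$. The two forms of interpolation then agree by the deduction theorem, and propositional interpolation holds exactly when $|W|\le3$ \cite{Mak}. So the result follows from Theorem~\ref{thm:main}. If $W$ is uncountable, apply Theorem~\ref{thm:godel}.

Let $W$ be countably infinite. Write $a\prec b$ for $(b\to a)\to b$. With a new binary symbol $R$, let $\phi_3$ be the conjunction of
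\begin{gather*}
\forall x\forall z\,(R(x,z)\to S),\qquad\forall x\exists z\exists z'\,(R(x,z)\prec R(x,z')),\\
\forall x\forall y\,\Bigl(\neg E(x,y)\vee\bigl(E(x,y)\wedge\forall z\exists w\,(R(x,z)\leftrightarrow R(y,w))\wedge\mu(x,y)\bigr)\Bigr),
\end{gather*}
where $\mu(x,y)$ is
\[
\forall z\forall z'\,\Bigl(\bigl(R(x,z')\to R(x,z)\bigr)\vee\exists w\,\bigl((R(x,z)\prec R(y,w))\wedge(R(y,w)\prec R(x,z'))\bigr)\Bigr).
\]
Let $\psi_3$ be $\eta\to S$. The common symbols are $E$ and $S$.

Suppose that $\phi_3$ is true and $\psi_3$ is not. Then $S<1$ and $\val\eta>0$. For $a,b\le S$, the value $a\prec b$ is $1$ if $a<b$ and is at most $S$ otherwise. Likewise, $a\leftrightarrow b$ is $1$ if $a=b$ and is at most $S$ otherwise. So the true existential subformulas of $\phi_3$ have witnesses.

Let $V_a$ be the set of values of $R(a,\cdot)$. Each $V_a$ has at least two elements. If $E(a,b)=1$, then $V_a\subseteq V_b$, and $V_b$ has an element strictly between any two distinct elements of $V_a$. By Lemma~\ref{lem:Z}, there is an infinite $E$-path $a_0,a_1,\dots$ The union of the sets $V_{a_i}$ is densely ordered, so its closure is an uncountable subset of $W$. This contradiction proves $\phi_3\models_W\psi_3$.

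The implication $\phi_3\to\psi_3$ is valid as well. Otherwise, choose a real number $r\notin W$ with $\val{\psi_3}<r<\val{\phi_3}$. Sending all values above $r$ to $1$ preserves the connectives, infima and suprema, and so yields a structure in which $\phi_3$ is true and $\psi_3$ is not.

Finally, suppose that $\theta$ is an interpolant, and choose $n$ as in Lemma~\ref{lem:hanf}. Take $w_0<w_1<\dots<w_{2^n}<1$ in $W$ and put $S=w_{2^n}$. In $\Gamma_n$, let $R(i,\cdot)$ enumerate $\{w_j\mid 2^{n-i}\text{ divides }j\}$ for each vertex $i$ of the path, and let $R(a,\cdot)=R(0,\cdot)$ for each isolated vertex $a$. Then $\phi_3$ is true, so $\theta$ is true in $\Gamma_n$ and in $\Gamma'_n$. But if $Y$ is the characteristic function of the cycle of $\Gamma_n'$, then $\val{\psi_3}=S<1$, a contradiction.
\end{proof}

\section{Conclusions}
Several questions remain beyond the reach of these arguments.
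\begin{itemize}
\item G\"odel logic with $\Delta$. This connective acts as a threshold term and makes the cut of Section~\ref{sect:godel} definable. Our counterexample therefore says nothing about the expanded logic over $[0,1]$.
\item MTL-algebras. The proof of Theorem~\ref{thm:main} uses the decomposition of BL-chains into ordinal sums. A classification for varieties of MTL-algebras would have to treat infinite chains that satisfy $x^{n+1}=x^n$ and have few idempotents.
\item Definability. In Section~\ref{sect:godel}, the common vocabulary determines $X$ only when $S$ is not true. It would be interesting to know whether the construction can be turned into a counterexample to \textsc{Beth}'s theorem for first-order G\"odel logic.
\item Repairing interpolation. No choice of connectives provides an interpolant for $\phi_1$ and $\psi_1$. One may ask which additional quantifiers would supply interpolants for all the inferences of \L ukasiewicz predicate logic.
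\end{itemize}

\end{document}
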